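\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\A}{{\mathbf A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ohat}{{\widehat{\mathcal O}}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\Gammabar}{{\overline{\Gamma}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[A local-global principle for Drinfeld modules]{A local-global principle for Drinfeld modules of generic characteristic}
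\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a Drinfeld module of generic characteristic over a finitely generated domain $\OO$, let $\Gamma\subseteq\OO^g$ be a finitely generated submodule, and let $X\subseteq\bG_a^g$ be any subvariety. We prove that if $\Phi$ does not descend to a global field, then the closure of $\Gamma$ in the profinite completion of $\OO^g$ meets $X$ exactly in the closure of $X\cap\Gamma$. In particular, the analogue of Skolem's conjecture holds for $\Phi$. We prove the same equality, conjectured by Ghioca and Scanlon, over a global function field $K$ when some $j$-invariant of $\Phi$ is not a $p$-th power and the inseparable degree of $K$ over $\F_p(t)$ is large in terms of the ranks and degrees involved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\OO$ be a finitely generated domain, let $\Gamma$ be a subset of $\OO^g$, and consider a system of polynomial equations over $\OO$. The simplest way to show that the system has no solution in $\Gamma$ is to exhibit a finite quotient of $\OO$ in which it has none. One may ask whether this method always succeeds and, more precisely, whether every compatible family of solutions modulo the ideals of finite index is a limit of true solutions.

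When $\Gamma$ is a finitely generated multiplicative group in a number field, this is essentially a conjecture of Skolem~\cite{Skolem}. Its counterpart for Mordell--Weil groups is the ad\`elic Mordell--Lang problem of Stoll~\cite{Stoll}. Both are open. For abelian varieties over function fields, Poonen and Voloch~\cite{PV} treated a large class of subvarieties, and Creutz~\cite{Creutz} has since treated all subvarieties of an abelian variety without isotrivial quotient over a global function field.

Ghioca and Scanlon~\cite{GS} studied the problem for a finitely generated submodule $\Gamma\subseteq K^g$ of a power of a Drinfeld module $\Phi$. They proposed the following.

\begin{conjecture}
\label{conj}
For every subvariety $X\subseteq\bG_a^g$ we have $X(\A_K)\cap\Gammabar=\overline{X(K)\cap\Gamma}$, the closures being taken in the ad\`elic topology.
\end{conjecture}

In special characteristic they proved this, under some hypotheses on $\Phi$ and $\Gamma$, for varieties containing no translate of an infinite algebraic group. That proof, like the proofs for abelian varieties in characteristic $p$, depends on an inseparable isogeny, which forces $\Gamma$ to satisfy differential equations. In generic characteristic every isogeny is separable. There, Ghioca and Scanlon treat only places which are trivial on $\F_p(t)$. These places have infinite residue fields and make $\Gamma$ discrete. They single out Drinfeld modules of generic characteristic over global fields as the analogue of the number field problem, and as inaccessible by the known methods.

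In this paper we work in generic characteristic with \emph{finite} residue rings, so that $\Gammabar$ is the whole profinite completion of $\Gamma$. We prove the equality in Conjecture~\ref{conj} in two situations. In Theorem~\ref{main fg} the only hypothesis is that $\Phi$ does not descend to a global field, and $X$ and $\Gamma$ are arbitrary. In Theorem~\ref{main global} the field $K$ is global and sufficiently inseparable over $\F_p(t)$. The amount of inseparability needed depends on ranks and degrees, but not on any heights. We do not settle the case of a global field which is separable over $\F_p(t)$; see Remark~\ref{hypotheses}.

The plan of our proof goes back to Manin~\cite{Manin} and Buium~\cite{Buium}: we place $\Gamma$ in a finite dimensional group defined by differential equations, and we prove a Mordell--Lang theorem for that group. We obtain the equations by applying Hasse derivations to the logarithm of $\Phi$. (For the related characters attached to $\pi$-derivations, see Borger and Saha~\cite{BS}.) As in the work of Hrushovski~\cite{Hr} and of Pillay and Ziegler~\cite{PZ}, the problem then comes down to algebraic subgroups. At this point Drinfeld modules are harder than abelian varieties, because most algebraic subgroups of $\bG_a^g$ have nothing to do with $\Phi$. This is why cosets are excluded in~\cite{GS}, and also in Ghioca's Mordell--Lang theorem in generic characteristic~\cite{Ghioca}. Our main new step is Proposition~\ref{subgroups}, which shows that a subgroup containing no infinite submodule contributes nothing. It uses the fact that the Frobenius powers of the linear coefficient of $\Phi_t$ are pairwise distinct, and so it is specific to generic characteristic.

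We state our results in Section~\ref{statements}. In Section~\ref{cosets} we prove them for finite unions of cosets. In Section~\ref{manin} we construct the differential equations, and in Section~\ref{ML} we prove the Mordell--Lang theorem for their solutions. In Section~\ref{uniform} we make that theorem uniform and finish the proofs.

\section{Statement of our results}
\label{statements}

Let $p$ be a prime and let $R:=\F_p[t]$. Let $K$ be a finitely generated field of characteristic $p$, and let $\theta\in K$ be transcendental over $\F_p$. A Drinfeld module of generic characteristic and rank $r\ge1$ is the ring homomorphism $\Phi:R\to\End_K(\bG_a)$ determined by
\begin{equation}
\label{Phi}
\Phi_t(x)=\theta x+c_1x^p+\cdots+c_rx^{p^r},\qquad c_r\neq0.
\end{equation}
We keep $t$ and $\theta$ distinct, since they will act differently on the same spaces. The \emph{$j$-invariants} of $\Phi$ are the elements $c_i^{p^r-1}/c_r^{p^i-1}$. They depend only on the isomorphism class of $\Phi$ over $\overline K$. Normalizing so that $c_r=1$, we see that some $j$-invariant is transcendental over $\F_p(\theta)$ if and only if $\Phi$ is not $\overline K$-isomorphic to a Drinfeld module over a global field. In the language of~\cite{GS}, this says that $\Phi$ has \emph{modular transcendence degree at least two}.

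We let $\Phi$ act diagonally on $\bG_a^g$. Let $\Gamma\subseteq K^g$ be a finitely generated $\Phi(R)$-submodule of rank at most $\rho$. Let $X\subseteq\bG_a^g$ be defined by polynomials $f_1,\dots,f_e$ over $K$ of degree at most $d$. Let $\OO$ be any finitely generated subring of $K$ which contains the coefficients of $\Phi_t$ and of the $f_k$, and which satisfies $\Gamma\subseteq\OO^g$.

For each maximal ideal $\fm$ of $\OO$ the rings $\OO/\fm^n$ are finite. We put
$$\Ohat:=\prod_{\fm}\varprojlim_n\OO/\fm^n,$$
and we write $\overline S$ for the closure of a subset $S$ of $\Ohat^g$. For $N\ge1$ we define
$$X(\Ohat)_N:=\{P\in\Ohat^g : f_k(P)\equiv0\bmod\fm^N\text{ for all $k$ and all }\fm\}.$$
This is a closed set containing $X(\Ohat)$.

\begin{thm}
\label{main fg}
Assume that $\Phi$ has modular transcendence degree at least two. Then, for all $X$, $\Gamma$ and $\OO$ as above,
$$X(\Ohat)\cap\Gammabar=\overline{X(K)\cap\Gamma}.$$
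Moreover, there is an integer $N$ depending only on $K$, $\Phi$, $g$, $\rho$ and $d$ such that $X(\Ohat)_N\cap\Gammabar=\overline{X(K)\cap\Gamma}$.
\end{thm}

Suppose now that $K$ is a global function field. Let $\A_K$ be its ring of ad\`eles with respect to any cofinite set of places at which $\Phi_t$ and $\Gamma$ are integral.

\begin{thm}
\label{main global}
There is an integer $m$, depending only on $p$, $r$, $g$, $\rho$ and $d$, with the following property. Let $K$ be a global function field with $\theta\in K^{p^m}$, and let $\Phi$ be a Drinfeld module of rank $r$ over $K$ having a $j$-invariant outside $K^p$. Then, for every finitely generated submodule $\Gamma\subseteq K^g$ of rank at most $\rho$ and every $X\subseteq\bG_a^g$ defined over $K$ by equations of degree at most $d$,
$$X(\A_K)\cap\Gammabar=\overline{X(K)\cap\Gamma}.$$
\end{thm}

For example, if $r\ge2$ then Theorem~\ref{main global} applies to $\Phi_t(x)=s^{p^m}x+sx^p+x^{p^r}$ over every finite separable extension of $\F_p(s)$.

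\begin{cor}
\label{skolem}
Under the hypotheses of either theorem, if the system $f_1=\cdots=f_e=0$ has no solution in $\Gamma$, then it has no solution in $\Gamma$ modulo some ideal of finite index in $\OO$.
\end{cor}

By an \emph{algebraic submodule} we mean an algebraic subgroup of $\bG_a^g$, over an algebraically closed field, which $\Phi_t$ maps into itself. By a \emph{coset} we mean a translate of a connected algebraic submodule. Both theorems are proved in two steps:
\begin{enumerate}
\item[(a)] in Section~\ref{cosets} we show that they hold, with $N=1$, when $X$ is a finite union of cosets;
\item[(b)] in Sections~\ref{manin}--\ref{uniform} we find a finite union of cosets $Y\subseteq X$ such that, for $\fm$ in a dense open set, a point of $\Gamma$ which lies on $X$ modulo $\fm^N$ lies on $Y$ modulo $\fm$.
\end{enumerate}
We also have $X\cap\Gamma=Y\cap\Gamma$ in (b). Thus the Mordell--Lang conjecture of Denis~\cite{Denis} is not assumed; in our two situations it follows from the proof.

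\begin{remark}
\label{hypotheses}
A Drinfeld module over any other coefficient ring restricts to one over $\F_p[t]$, and its finitely generated submodules remain finitely generated. So our choice of $R$ costs nothing. The integers $N$ and $m$ come from a compactness argument, and we have not estimated them.

Our proof needs a derivation which kills $\theta$. It therefore says nothing when $K$ is a finite separable extension of $\F_p(\theta)$. It also needs $\Phi$ to vary with respect to the corresponding Hasse derivation, which excludes the Carlitz module.

Over a fixed global field, step (b) cannot hold without a bound on $\rho$. Indeed, for large $\rho$ the closure of $\Gamma$ in $K_v^g$ may be open, and then its intersection with $X(K_v)$ may be Zariski dense in $X$. A proof of Conjecture~\ref{conj} in that range would have to compare the conditions at different places from the start.
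\end{remark}

\section{Proof of the theorems when $X$ is a union of cosets}
\label{cosets}

In this section $\Phi$ is any Drinfeld module of generic characteristic over a finitely generated field. We first recall the well-known description of algebraic submodules.

\begin{prop}
\label{submodules}
Work over an algebraically closed field containing $\theta$.
\begin{enumerate}
\item[(a)] Let $\Phi^1,\dots,\Phi^n$ be Drinfeld modules of the form \eqref{Phi}. A connected algebraic submodule of codimension one in their product has an equation $\sum u_i(x_i)=0$, where the $u_i$ are homomorphisms from $\Phi^i$ to a single Drinfeld module.
\item[(b)] A connected algebraic submodule $H\subseteq\bG_a^g$ of codimension $g'$ is the identity component of the kernel of a surjection $\eta:\bG_a^g\to\bG_a^{g'}$ given by a matrix over $\End(\Phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a), the ideal of the subgroup is generated by an irreducible additive polynomial $\sum u_i(x_i)$. Since the subgroup is a submodule, there is an additive polynomial $\psi$ with $u_i\circ\Phi^i_t=\psi\circ u_i$ for all $i$. By irreducibility some $u_i$ is separable. Hence $\psi$ has linear coefficient $\theta$ and defines a Drinfeld module.

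In (b), we may assume that $x_1,\dots,x_{g-g'}$ are algebraically independent on $H$. For each $i>g-g'$, apply (a) to the projection of $H$ to these coordinates and $x_i$. Then compose the resulting equation with an isogeny from $\psi$ back to $\Phi$. We obtain $g'$ equations over $\End(\Phi)$ which vanish on $H$ and define a group of dimension $g-g'$.
\end{proof}

For a finitely generated $R$-module $\Lambda$ we write $\widehat\Lambda=\prod_\ell\Lambda\otimes R_\ell$ for its profinite completion, where $\ell$ runs over the monic primes of $R$. If $\Lambda\subseteq\OO^g$, the inclusion extends to a continuous surjection $\widehat\Lambda\to\overline\Lambda$. We use the following two theorems.
\begin{itemize}
\item (Poonen~\cite{Poonen}, Wang~\cite{Wang}.) If $\Lambda\subseteq K$ is a finitely generated submodule, then so is its full divisible hull $\{x\in K:\Phi_a(x)\in\Lambda\text{ for some }a\ne0\}$.
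\item (Pink~\cite[Theorem 0.2]{Pink}.) Suppose that all endomorphisms of $\Phi$ are defined over $K$. For any finite set of primes $\ell$, the image of $\Gal(K^{\rm sep}/K)$ in $\prod_\ell\operatorname{GL}(T_\ell\Phi)$ is open in the centralizer of $\End(\Phi)$.
\end{itemize}
The next two propositions follow the pattern of Creutz's arguments for abelian varieties~\cite[Sections 3 and 4]{Creutz}, which build on~\cite{Stoll,PV}.

\begin{prop}
\label{separation}
Let $\Lambda\subseteq\OO$ be a finitely generated submodule and let $Q_1,\dots,Q_s\in\widehat\Lambda$ be nonzero. Then there is a maximal ideal $\fm$ of $\OO$ such that every $Q_k$ is nonzero modulo $\fm$.
\end{prop}

\begin{proof}
We are free to enlarge $K$, $\OO$ and $\Lambda$. So we may assume that the endomorphisms of $\Phi$ are defined over $K$, that $\Lambda$ equals its full divisible hull, and that $\OO$ is normal with fraction field $K$. We may also assume that $c_r$ and the nonzero torsion elements of $\Lambda$ are units of $\OO$. If all $\ell$-components of $Q_k$ are torsion, then $Q_k$ is one of these units, and we may discard it. So for each $k$ we choose a prime $\ell_k$ at which $Q_k$ is not torsion. Let $b$ be the product of the $\ell_k$.

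Put $\mathcal G:=\Gal(K^{\rm sep}/K)$. Because $\Lambda$ is its own hull, the Kummer maps $\Lambda/\ell^n\Lambda\to H^1(\mathcal G,\Phi[\ell^n])$ are injective. Hence $\Lambda\otimes R_\ell$ embeds in $H^1(\mathcal G,T_\ell\Phi)$, and $Q_k$ gives a cocycle $\kappa_k:\mathcal G\to T_{\ell_k}\Phi$ whose class is not torsion.

Let $\mathcal G_0$ be the subgroup acting trivially on all the $T_{\ell_k}\Phi$. By Pink's theorem, some $\sigma_0\in\mathcal G$ acts on all of them as the scalar $1+b^h$, with $h\ge1$. If $\kappa_k$ vanished on $\mathcal G_0$, then for all $\sigma$ we would have $\kappa_k(\sigma\sigma_0)=\kappa_k(\sigma_0\sigma)$, that is,
$$b^h\kappa_k(\sigma)=(\sigma-1)\kappa_k(\sigma_0).$$
The class of $\kappa_k$ would then be torsion. Therefore $\kappa_k(\mathcal G_0)$ is a nonzero group. It is stable under $1+b^h$, so it is infinite. The kernel of $\kappa_k$ thus has Haar measure zero in $\mathcal G_0$. Hence there are $\sigma\in\mathcal G_0$ and $n\ge1$ with $\kappa_k(\sigma)\not\equiv0\bmod\ell_k^n$ for every $k$.

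Choose $\gamma_k\in\Lambda$ congruent to $Q_k$ modulo $\ell_k^n\widehat\Lambda$. Then $\sigma$ fixes no root of any of the polynomials $\Phi_{\ell_k^n}(x)-\gamma_k$. These define finite \'etale covers of $\OO[1/b(\theta)]$. By the Chebotarev theorem for schemes of finite type~\cite{Serre}, there is a maximal ideal $\fm$ such that none of them has a root in $\OO/\fm$. Then no $Q_k$ vanishes modulo $\fm$.
\end{proof}

In particular $\widehat\Gamma\to\Gammabar$ is bijective, and we identify these two groups.

\begin{prop}
\label{coset case}
Let $h_1,\dots,h_s$ be polynomials over $\OO$ whose zero set $Y\subseteq\overline K^g$ is a finite union of cosets. If $P\in\Gammabar$ satisfies $h_i(P)\equiv0\bmod\fm$ for all $i$ and all $\fm$, then $P\in\overline{Y\cap\Gamma}$.
\end{prop}

\begin{proof}
By Proposition~\ref{submodules} we may write $Y=\bigcup Y_k$, where $Y_k$ is a connected component of a fiber $\eta_k^{-1}(b_k)$ and $\eta_k$ is a matrix over $\End(\Phi)$. The hypothesis on $P\in\widehat\Gamma$ persists when we enlarge $K$ and $\OO$. So we may assume that the $\eta_k$, the $b_k$, and chosen equations for all components of these fibers have coefficients in $\OO$. By the Nullstellensatz we may further assume that modulo every $\fm$:
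\begin{itemize}
\item each common zero of the $h_i$ lies on the reduction of some $Y_k$;
\item $\eta_k=b_k$ on the reduction of $Y_k$;
\item distinct components of $\eta_k^{-1}(b_k)$ have disjoint reductions.
\end{itemize}

Let $\Lambda\subseteq\OO$ be the submodule generated by the coordinates of the $b_k$ and of the $\eta_k(\Gamma)$. By Proposition~\ref{separation}, there is an $\fm$ modulo which all nonzero coordinates of all the $\eta_k(P)-b_k$, viewed in $\widehat\Lambda$, remain nonzero. Choose $k$ such that $P$ lies on $Y_k$ modulo $\fm$. Then $\eta_k(P)=b_k$.

Completion is exact on finitely generated $R$-modules, and each such module embeds in its completion. Therefore $P$ is a limit of points $\gamma_n\in\Gamma$ with $\eta_k(\gamma_n)=b_k$. For large $n$ we have $\gamma_n\equiv P\bmod\fm$, so the component containing $\gamma_n$ is $Y_k$.
\end{proof}

\section{Manin maps in generic characteristic}
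\label{manin}

A \emph{Hasse ring} is an $\F_p$-algebra with additive maps $D_0=\mathrm{id},D_1,D_2,\dots$ such that $D_aD_n=\binom{a+n}{a}D_{a+n}$ and such that
$$\Theta(y):=\sum_{n\ge0}D_n(y)\,\eps^n$$
is a ring homomorphism. An element $y$ is \emph{constant} if $\Theta(y)=y$. Note that $D_n(y^{p^k})$ equals $(D_{n/p^k}y)^{p^k}$ if $p^k\mid n$, and is zero otherwise. A \emph{Hasse field} is a field with such a structure for which $D_1\ne0$. We call a Hasse field $L$ \emph{closed} if it is separably closed and $\ker D_1=L^p$. We use the following standard facts (see~\cite[\S27]{Matsumura} and~\cite{Ziegler}).
\begin{itemize}
\item Hasse structures extend to tensor products, localizations and separable algebraic extensions. Every Hasse field embeds in a closed one.
\item The constants of a closed Hasse field $L$ form an algebraically closed field, and every Hasse field extension of $L$ is regular.
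\item A minimal prime $\mathfrak p$ of a Hasse ring $B$ is stable under the $D_n$. Indeed, the kernel of $\Theta:B\to(B/\mathfrak p)[[\eps]]$ is a prime contained in $\mathfrak p$.
\end{itemize}

In this section and the next, $L$ is a closed Hasse field, $\theta\in L$ is a constant transcendental over $\F_p$, and $\Phi$ is given by \eqref{Phi} with coefficients in $L$. Let $\cD:=\bigoplus_n LD_n$ be the ring of differential operators. Let $L\{x\}$ be the polynomial ring in the variables $D_nx$, with its natural Hasse structure. For $w\in L\{x\}$ and $u\in L[x]$, we write $w\circ u$ for the result of replacing each $D_nx$ by $D_n(u(x))$. This substitution commutes with $\cD$. In particular,
\begin{equation}
\label{triangular}
(D_nx)\circ\Phi_t=\theta D_nx+\sum_{k=1}^r\ \sum_{ap^k\le n}D_{n-ap^k}(c_k)\,(D_ax)^{p^k}.
\end{equation}
We say that the monomial $(D_nx)^{p^k}$ has \emph{weight} $np^k$.

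Let $\log(x)=\sum_{k\ge0}\lambda_kx^{p^k}$ be the formal logarithm of $\Phi$, determined by $\lambda_0=1$ and $\log\circ\,\Phi_t=\theta\log$. Comparing degrees in this identity shows that $\log$ is not a polynomial. Put
$$I:=\{\delta\in\cD:\delta(\lambda_k)=0\text{ for all large }k\}.$$
If $p^k$ exceeds the order of $\delta$, then $\delta(\lambda_kx^{p^k})=\delta(\lambda_k)x^{p^k}$. So for $\delta\in I$ the sum
$$\mu_\delta:=\sum_{k\ge0}\delta\bigl(\lambda_kx^{p^k}\bigr)\in L\{x\}$$
is finite. We call $\mu_\delta$ a \emph{Manin map}.

\begin{prop}
\label{manin maps}
\begin{enumerate}
\item[(a)] $I$ is a proper left ideal of $\cD$ of codimension at most $r$, and $\delta\mapsto\mu_\delta$ is $\cD$-linear.
\item[(b)] Every endomorphism $u$ of $\Phi$ over $\overline L$ is defined over $L$. If $u_0$ is its linear coefficient, then $\mu_\delta\circ u=u_0\mu_\delta$. In particular $\mu_\delta\circ\Phi_t=\theta\mu_\delta$.
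\item[(c)] If $\delta\in I$ has leading term $D_n$, then $\mu_\delta-D_nx$ is a linear combination of monomials $(D_ax)^{p^k}$ with $a<n$ and of weight at most $n$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\ge r$ we have $(\theta-\theta^{p^k})\lambda_k=\sum_{i=1}^r\lambda_{k-i}c_i^{p^{k-i}}$. An operator of order less than $p^m$ is linear over the constants and over $L^{p^m}$. So it lies in $I$ as soon as it kills $\lambda_m,\dots,\lambda_{m+r-1}$. This gives the bound on the codimension. We have $1\notin I$ because $\log$ is not a polynomial, and the rest of (a) is clear. Since $I$ contains no nonzero operator of order zero, (c) follows from the Leibniz rule.

In (b), the coefficient $u_0$ is algebraic over $\F_p(\theta)$, because $\End(\Phi)$ is finite over $R$. So it is a constant of $L$. We have $\log\circ\,u=u_0\log$, which shows that $u$ is defined over $L$. Let $p^h$ be the degree of $u$, and let $\log_n$ be the sum of the terms of $\log$ with $k\le n$. Then $\log_n\circ\,u-u_0\log_n$ is a sum of terms $\lambda_kw^{p^k}$ with $w\in L[x]$ and $k>n-h$. For large $n$ these terms are killed by $\delta$.
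\end{proof}

From now on we fix a left ideal $J\subseteq I$ of finite codimension in $\cD$. For a Hasse field $E\supseteq L$ we define the \emph{Manin kernel}
$$G^\sharp(E):=\{y\in E:\mu_\delta(y)=0\text{ for all }\delta\in J\}.$$
It is a module over $\End(\Phi)$. Call $\nu\ge0$ a \emph{gap} if it is not the order of an element of $J$. There are finitely many gaps, and $0$ is one of them. By Proposition~\ref{manin maps}, the ring $L\{x\}/(\mu_\delta:\delta\in J)$ is a Hasse ring, and it is the polynomial ring in the $D_\nu x$ with $\nu$ a gap. Its spectrum $G$ is a power of $\bG_a$ on which $\Phi_t$ acts.

By \eqref{triangular}, a point of $G$ which is killed by $\Phi_t$ and has $x=0$ is the origin. Hence
\begin{equation}
\label{torsion bound}
\Phi_t\text{ kills at most $p^r$ geometric points of }G.
\end{equation}

A tuple $y\in G^\sharp(E)^g$ gives a point $\nabla y:=(D_\nu y)_\nu\in G^g(E)$. The \emph{locus} of a point is the smallest closed $L$-subvariety containing it. The loci of $y$ and $\nabla y$ are geometrically integral, and the ideal of the latter is $\cD$-stable. Conversely, the generic point of a subvariety of $G^g$ with $\cD$-stable prime ideal has the form $\nabla y$.

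\section{A Mordell--Lang theorem for Manin kernels}
\label{ML}

We keep the notation of Section~\ref{manin}, and we assume throughout this section that \emph{some $j$-invariant of $\Phi$ is not constant}. Our goal is the following result.

\begin{thm}
\label{differential ML}
For every Hasse field $E\supseteq L$ and every $y\in G^\sharp(E)^g$, the locus of $y$ in $\bG_a^g$ is a coset.
\end{thm}

The following notion is an algebraic substitute for being almost internal to the constants, in the sense of model theory.

\begin{defi}
An element $y$ of a Hasse field $E\supseteq L$ is \emph{tame} if $\Theta(y)$ is algebraic over the compositum $E\cdot L((\eps))\subseteq E((\eps))$.
\end{defi}

If $E\subseteq E'$, then $E((\eps))$ and $E'$ are linearly disjoint over $E$. So tameness does not depend on the choice of $E$. The tame elements form a subfield of $E$ which contains $L$ and is algebraically closed in $E$. If the $D_ny$ span a finite dimensional $L$-vector space, then $y$ is tame.

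\begin{prop}
\label{tame}
Every tame element of $G^\sharp(E)$ lies in $L$.
\end{prop}

\begin{proof}
Consider the loci in $G$ of the points $\nabla y$, for all $E$ and all tame $y\in G^\sharp(E)$. If $Z$ and $Z'$ are among them, then so are the closures of $Z\pm Z'$ and of $\Phi_t(Z)$, as we see by working in the Hasse field $L(Z\times Z')$. Choose $Z$ of maximal dimension, and let $H$ be the closure of $Z-Z$. By maximality $H=Z-z$ for each $z\in Z(\overline L)$, so $H$ is a connected algebraic group. Applying maximality to $H+\Phi_t(H)$ gives $\Phi_t(H)\subseteq H$. We must show that $H=0$. Assume not. Then the coordinate $x$ is nonzero on $H$, since its derivatives generate $L[H]$.

Let $\Omega$ be an algebraic closure of $L((\eps))$. Let $\Psi$ be the Drinfeld module over $\Omega$ obtained by applying $\Theta$ to the coefficients of $\Phi_t$; its linear coefficient is again $\theta$. Each $D_nx$ is an additive function on $H$. So $\xi:=\sum_n(D_nx)\eps^n$, expanded at the origin, is a homomorphism from the formal group of $H_\Omega$ to that of $\bG_a$. It satisfies $\xi\circ\Phi_t=\Psi_t\circ\xi$. The Zariski closure $C\subseteq H_\Omega\times\bG_a$ of its graph is therefore a connected algebraic subgroup, stable under $t:=(\Phi_t,\Psi_t)$, which maps onto $H_\Omega$. Since $x\in L(H)$ is tame, $C$ is not the whole product. Thus $C\to H_\Omega$ has finite kernel.

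For a connected group $B$ over $\Omega$ with an action of $t$, let $n(B)$ be the number of points killed by $t$. Suppose that $n(B)$ is finite, and that $B\to B'$ is an equivariant surjection whose kernel has identity component $B_0$. Then $t$ is surjective on $B$ and on $B_0$, and the snake lemma gives $n(B)=n(B_0)\,n(B')$. Hence $n(C)=n(H_\Omega)\le p^r$ by \eqref{torsion bound}. The product of $\Phi$ and $\Psi$ has $p^{2r}$ points killed by $t$, so $(x,\xi):C\to\bG_a^2$ is not surjective. Its image is then a curve which dominates both factors. By Proposition~\ref{submodules}(a), $\Phi$ and $\Psi$ are isogenous.

An isogeny from $\Phi$ to $\Psi$ is separable, and its kernel consists of torsion points, which lie in $\overline L$. So $\Psi$ is isomorphic to a Drinfeld module over $\overline L$. For each $j$-invariant $j$ of $\Phi$ we get $\Theta(j)\in\overline L\cap L((\eps))=L$. This means that every $j$-invariant is constant, which is a contradiction.
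\end{proof}

We now deal with the subgroups of $\bG_a^g$ that are not submodules.

\begin{prop}
\label{subgroups}
Let $B\subseteq\bG_a^g$ be an algebraic subgroup defined over $L$ which contains no infinite algebraic submodule. If $y\in G^\sharp(E)^g$ lies on $B$, then $y\in L^g$.
\end{prop}

\begin{proof}
By Proposition~\ref{tame}, it suffices to show that the $D_ny_i$ span a finite dimensional $L$-vector space.

Let $\cN$ be the space of additive polynomials on $G^g$. It has the basis $(D_\nu x_i)^{p^k}$, with $\nu$ a gap. We make it an $L[t]$-module by $tw:=w\circ\Phi_t$; the action of $t$ commutes with $\cD$. Let $M\subseteq\cN$ be the span of the $x_i^{p^k}$. It is a free $L[t]$-module with basis $x_i^{p^k}$, $0\le k<r$. Let $M'\subseteq M$ be the space of additive equations of $B$; these equations define $B$. Choose $c$ such that $p^c$ exceeds every gap, and for $m\ge c$ put
$$b_m:=\prod_{k=m-c}^{m}\bigl(t-\theta^{p^k}\bigr).$$
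The coefficients of $b_m$ are constant, so $b_m$ also commutes with $\cD$.

\smallskip
\emph{Step 1. There is a finite dimensional subspace $U\subseteq M'$ such that $M=U+b_mM$ for all large $m$.}

The space $L[t]M'$ is stable under $\tau:w\mapsto w^p$. Its zero set is an algebraic submodule of $B$, and so is finite. Putting its generators over $L\{\tau\}$ in echelon form, we see that it has finite codimension in $M$. Hence $M'$ spans $M\otimes_{L[t]}L(t)$.

Let $T$ be an indeterminate. For $0\le k\le c$, let $M_k$ be the base change of $M$ to $L(T)$ along $t\mapsto T^{p^k}$. We extend $\tau$ semilinearly to $M_k$, letting it fix $T$. For a $\tau$-stable subquotient $Q$ of $M_k$, let $\deg Q$ be the degree in $T$ of the determinant of the matrix of $\tau$. This does not depend on the basis, and it is additive in exact sequences. In any fixed basis of $M_k$, and hence of $Q$, the entries of the matrix of $\tau^n$ have degree at most $np^k/r+O(1)$. Therefore
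$$\deg Q\le\frac{p^k}{r}\dim Q.$$
Equality holds for $Q=M_k$, where the determinant is a nonzero scalar times $(T^{p^k}-\theta)^g$. By additivity, equality holds for every $Q$. (This is the purity of the motive of $\Phi$; see~\cite{Anderson}.) It follows that no two of $M_0,\dots,M_c$ have a common simple subquotient.

The $L(T)$-span of the diagonal image of $M'$ in $\bigoplus_kM_k$ is $\tau$-stable and maps onto each summand. By the Jordan--H\"older theorem it is the whole sum. Choose elements of $M'$ whose images form a basis, and let $U$ be their $L$-span. The determinant of their coordinates is a nonzero polynomial in $T$. Since $\theta$ is transcendental over $\F_p$, this polynomial does not vanish at $T=\theta^{p^{m-c}}$ for large $m$. For such $m$, the Chinese remainder theorem shows that $U$ maps onto $M/b_mM$.

\smallskip
\emph{Step 2. Let $\cF_m:=\sum_{n<p^m}L\,D_n(M)$. Then $b_m\cF_{m+1}\subseteq\cF_m$.}

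The space $\cF_m$ is spanned by the monomials $(D_nx_i)^{p^k}$ of weight less than $p^m$. Let $V_k\subseteq\cF_{m+1}/\cF_m$ be spanned by the monomials $(D_nx_i)^{p^{k'}}$ of weight less than $p^{m+1}$ with $k'\ge k$. Then $V_{m+1}=0$. By \eqref{triangular} we have $(t-\theta^{p^k})V_k\subseteq V_{k+1}$.

By Proposition~\ref{manin maps}(c) and induction on $n$, the space $\cF_{m+1}$ is already spanned by those monomials of weight less than $p^{m+1}$ for which $n$ is a gap. Such a monomial lies in $\cF_m$ if $k<m-c$. So $V_{m-c}=\cF_{m+1}/\cF_m$, and the claim follows.

\smallskip
\emph{Step 3. We have $\cN=\cD U+\cF_{m_0}$ for some $m_0$.}

Let $m$ be large, let $w\in M$ and let $n<p^{m+1}$. By Step 1, write $w=u+b_mv$ with $u\in U$ and $v\in M$. By Step 2,
$$D_nw=D_nu+b_mD_nv\in\cD U+\cF_m.$$
Thus $\cF_{m+1}\subseteq\cD U+\cF_m$ for all large $m$. Since $\cN=\bigcup_m\cF_m$, the claim follows.

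\smallskip
\emph{Step 4. Let $\cN_h$ be the span of all $(D_nx_i)^{p^k}$ with $n\ge0$ and $k\le h$. Then $\cN_h\cap M$ is finite dimensional.}

Let $u\in\cN_h\cap M$. By Proposition~\ref{manin maps}(c), in $L\{x_1,\dots,x_g\}$ we can write $u=w+w'$, where $w$ has total degree at most $p^h$ and $w'$ is a linear combination of polynomials $\mu_\delta(x_i)^{p^k}$. Compose this identity with $\Phi_{t^n}$. The degree of $u$ is multiplied by $p^{rn}$, and the degree of $w\circ\Phi_{t^n}$ is at most $p^{h+rn}$. The degree of $w'\circ\Phi_{t^n}$ stays bounded, by Proposition~\ref{manin maps}(b). Letting $n$ grow, we obtain $\deg u\le p^h$.

\smallskip
Now choose $h$ with $U\subseteq\cN_h$. Since $\cN_h$ is $\cD$-stable, Step 3 gives
$$\cN_h=\cD U+(\cN_h\cap\cF_{m_0}).$$
The second summand is finite dimensional by Step 4, because $\cF_{m_0}/M$ is finite dimensional. The first summand vanishes at $\nabla y$, because $y$ lies on $B$. Since $\cN_h$ contains every $D_nx_i$, the $D_ny_i$ span a finite dimensional space.
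\end{proof}

The last part of the following proof is the jet space argument of Pillay and Ziegler~\cite{PZ}.

\begin{proof}[Proof of Theorem~\ref{differential ML}]
We use induction on $g$, the case $g=0$ being trivial. Let $Y$ be the locus of $y$. Suppose first that the stabilizer of $Y$ contains a nonzero connected algebraic submodule $H$. Take $\eta:\bG_a^g\to\bG_a^{g'}$ as in Proposition~\ref{submodules}(b). Then $\eta(y)\in G^\sharp(E)^{g'}$ and $g'<g$, so the locus $Y'$ of $\eta(y)$ is a coset. Since $\dim Y=\dim Y'+\dim H$, the variety $Y$ is a component of $\eta^{-1}(Y')$. Hence it is a coset.

Suppose now that the stabilizer of $Y$ contains no infinite algebraic submodule. We will show that $Y$ is a point. Let $Z\subseteq G^g$ be the locus of $z:=\nabla y$, and let $S$ be the stabilizer of $Z$.

We claim that $S$ is finite. Fix an $L$-basis $(e_i)$ of $L[Z]$. For $f$ in the ideal of $Z$, write the pullback of $f$ under the addition map $G^g\times Z\to G^g$ as $\sum f^{(i)}\otimes e_i$. Then $S$ is the zero set of the $L$-span $W$ of all the $f^{(i)}$. The pullback of $D_nf$ is
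$$\sum_iD_nf^{(i)}\otimes e_i+\sum_i\sum_{a<n}D_af^{(i)}\otimes D_{n-a}e_i,$$
and it lies in $W\otimes L[Z]$. By induction on $n$, every $D_nf^{(i)}$ lies in $W$. So $S$ is defined by a $\cD$-stable ideal, and the prime ideal of its identity component $S^0$ is also $\cD$-stable. The generic point of $S^0$ therefore has the form $\nabla y'$. The locus of $y'$ is the image of $S^0$ in $\bG_a^g$, which is an algebraic subgroup stabilizing $Y$. Proposition~\ref{subgroups} gives $y'\in L^g$. Thus $S^0$ is a point, as claimed.

Let $\fb\subseteq E[G^g]$ be the ideal of $Z_E-z$, and let $\fn$ be the ideal of the origin. Both are stable under the $D_n$, because translation by $\nabla y$ commutes with the $D_n$. Fix $k\ge1$, and let $v$ be a column vector formed from an $L$-basis of $L[G^g]/\fn^k$. Then $\Theta(v)=\Pi v$ for an invertible matrix $\Pi$ over $L[[\eps]]$. Let $Q$ be the reduced row echelon matrix over $E$ such that the entries of $Qv$ form a basis of $(\fb+\fn^k)/\fn^k$. This subspace is stable under the $D_n$, so
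$$\Theta(Q)=Q'\,Q\,\Pi^{-1}$$
for some square matrix $Q'$ over $E[[\eps]]$. The pivot columns of $\Theta(Q)$ form an identity matrix, so $Q'$ is the inverse of a submatrix of $Q\Pi^{-1}$. Therefore $\Theta(Q)$ has entries in $E\cdot L((\eps))$, and the entries of $Q$ are tame.

Let $\sigma$ be an automorphism of $\overline E$ fixing all tame elements of $E$. Extend $\fb$ and $\fn$ to $\overline E$. We have just seen that $\sigma$ preserves each $\fb+\fn^k$. Since $\fb$ is prime and contained in $\fn$, Krull's intersection theorem shows that $\sigma$ preserves $\fb$. Thus $Z-\sigma(z)=Z-z$, that is, $\sigma(z)-z\in S$. So $z$ has finitely many conjugates over the field of tame elements, and its coordinates are tame. By Proposition~\ref{tame} we conclude that $y\in L^g$.
\end{proof}

\section{A uniform version of Theorem~\ref{differential ML}}
\label{uniform}

In a global field, $\theta$ is never constant for a Hasse derivation. However, compactness shows that only finitely many of the conditions $D_n\theta=0$ are needed. In the next statement $K$ need not be finitely generated.

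\begin{prop}
\label{uniform ML}
Given $p$, $r$, $g$, $\rho$, $d$ and $\kappa$, there is an integer $N$ with the following property. Let $K$ be a Hasse field of characteristic $p$, and let $\Phi$ be a Drinfeld module of generic characteristic and rank $r$ over $K$. Assume that
\begin{enumerate}
\item[(i)] $D_n\theta=0$ for $0<n<N$, and
\item[(ii)] $D_nj\ne0$ for some $j$-invariant $j$ of $\Phi$ and some $n$ with $0<n\le\kappa$.
\end{enumerate}
Let $\Gamma\subseteq K^g$ be a submodule of rank at most $\rho$, and let $X$ be defined by $f_1,\dots,f_e\in K[x_1,\dots,x_g]$ of degree at most $d$. Then there are $h_1,\dots,h_s\in K[x_1,\dots,x_g]$ such that:
\begin{enumerate}
\item[(a)] their zero set in $\overline K^g$ is a finite union of cosets contained in $X$;
\item[(b)] there are $a_{i,k,n}\in K\{x_1,\dots,x_g\}$, involving only derivatives of order less than $N$, such that for all $\gamma\in\Gamma$
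\begin{equation}
\label{elimination}
h_i(\gamma)=\sum_{k=1}^e\sum_{n<N}a_{i,k,n}(\gamma)\,D_n\bigl(f_k(\gamma)\bigr).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that for each $N$ there is a counterexample, over a field $K_N$. We may keep only a maximal linearly independent family of the $f_k$ and then add zero polynomials. So we may take $e$ independent of $N$. In each counterexample choose $\gamma_1,\dots,\gamma_\rho\in\Gamma$ spanning $\Gamma\otimes_R\F_p(t)$.

Let $K_*$ be a nonprincipal ultraproduct of the $K_N$. It is a Hasse field, and we use the same letters $\Phi$, $f_k$, $\gamma_l$ for the limits of the data. In $K_*$ the element $\theta$ is constant and transcendental over $\F_p$, and some $j$-invariant is not constant. Embed $K_*$ in a closed Hasse field $L$. Let $J$ be the set of $\delta\in I$ such that $\mu_\delta$ vanishes at all coordinates of all the $\gamma_l$. By Proposition~\ref{manin maps}(a), this is a left ideal of finite codimension. It is defined by linear equations over $K_*$, so it is spanned by the set $J_*$ of its elements with coefficients in $K_*$.

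Consider the Hasse ring
$$\mathcal A:=K_*\{x_1,\dots,x_g\}\big/\bigl(\mu_\delta(x_i),\ D_nf_k\ :\ \delta\in J_*,\ n\ge0,\ i\le g,\ k\le e\bigr).$$
Let $h_1,\dots,h_s$ be generators, including the $f_k$, of the kernel of the map $K_*[x_1,\dots,x_g]\to\mathcal A$. The ring $\mathcal A\otimes_{K_*}L$ is a quotient of $L[G^g]$, so it has finitely many minimal primes. Each of them defines a point $y\in G^\sharp(E)^g$ over some Hasse field $E$. The zero set of the $h_i$ is the union of the loci of these points. By Theorem~\ref{differential ML}, it is a finite union of cosets.

Fix a bound for the number of these cosets and for the degrees of their equations. The assertion that the zero set of the $h_i$ is a union of translates of $\Phi_t$-stable algebraic subgroups, within this bound, is first order. So it holds in every algebraically closed field containing $K_*$, and in particular in the ultraproduct of the $\overline{K_N}$. Choose representatives over the $K_N$ for the $h_i$. By {\L}o\'s's theorem, (a) holds for almost all $N$.

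Each $h_i$ is a combination, with differential polynomials as coefficients, of finitely many $D_nf_k$ and finitely many $\mu_\delta(x_{i'})$. Each $\mu=\mu_\delta$ which occurs is additive, satisfies $\mu\circ\Phi_t=\theta\mu$, and vanishes at the coordinates of the $\gamma_l$. These are finitely many identities, involving derivatives of order less than some $N_0$. So they hold in $K_N$ for almost all $N$. There we have $\mu\circ\Phi_a=a(\theta)\mu$ for all $a\in R$, and $a(\theta)\ne0$ for $a\ne0$. Hence $\mu$ vanishes at all coordinates of all points of $\Gamma$. This gives (b) for almost all $N\ge N_0$, which is a contradiction.
\end{proof}

\begin{prop}
\label{local global}
In the situation of Proposition~\ref{uniform ML}, assume that $K$ and $\Gamma$ are finitely generated, and let $\OO$ be as in Section~\ref{statements}. Then
$$X(\Ohat)_N\cap\Gammabar=X(\Ohat)\cap\Gammabar=\overline{X(K)\cap\Gamma}.$$
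\end{prop}

\begin{proof}
Each set contains the next, so it suffices to show that every $P\in X(\Ohat)_N\cap\Gammabar$ lies in the last one. Let $\OO'\subseteq K$ be generated by the $D_ny$, for $n<N$ and $y$ in a finite generating set of $\OO$, together with the coefficients of the $h_i$ and of the $a_{i,k,n}$. By the Leibniz rule, $D_n(\OO)\subseteq\OO'$ for $n<N$.

Let $\fm'$ be a maximal ideal of $\OO'$, and let $\fm:=\fm'\cap\OO$. The homomorphism
$$\Theta:\OO\longrightarrow(\OO'/\fm')[\eps]/(\eps^N)$$
maps $\fm$ into $(\eps)$, so it kills $\fm^N$. In other words, $D_n(\fm^N)\subseteq\fm'$ for $n<N$. Choose $\gamma\in\Gamma$ with $\gamma\equiv P\bmod\fm^N$. Then $f_k(\gamma)\in\fm^N$ for all $k$, and \eqref{elimination} gives $h_i(\gamma)\in\fm'$.

Thus $P\in\widehat\Gamma$ satisfies $h_i(P)\equiv0\bmod\fm'$ for all $i$ and all $\fm'$. We apply Proposition~\ref{coset case} over $\OO'$. It shows that $P$ is a limit of points of $\Gamma$ on the zero set of the $h_i$, and this set is contained in $X$.
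\end{proof}

It remains to choose the Hasse derivation.

\begin{proof}[Proof of Theorem~\ref{main fg}]
Let $j$ be a $j$-invariant which is transcendental over $\F_p(\theta)$. Extend $\theta,j$ to a transcendence basis $\theta,j,u_1,\dots,u_n$ of $K$. For a suitable finite purely inseparable extension $k$ of $\F_p(\theta,u_1,\dots,u_n)$, the compositum $K':=Kk$ is separable over $k$. So $K'$ is a finite separable extension of $k(s)$, for some $s$ transcendental over $k$.

Give $K'$ the Hasse structure for which $k$ is constant and $\Theta(s)=s+\eps$. Then $\theta$ is constant. If $j$ were constant, then $s$ would be algebraic over the constants and hence constant, which it is not. So $D_\kappa j\ne0$ for some $\kappa\ge1$ depending only on $K$ and $\Phi$. Now apply Proposition~\ref{local global} over $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main global}]
Take $N$ from Proposition~\ref{uniform ML} with $\kappa=1$, and choose $m$ with $p^m\ge N$. Let $j\notin K^p$ be a $j$-invariant. Then $K$ is a finite separable extension of $\F_p(j)$, so it has a Hasse structure with $\Theta(j)=j+\eps$. We have $D_1j=1$. Since $\theta\in K^{p^m}$, we also have $D_n\theta=0$ for $0<n<p^m$.

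Let $\OO$ be the ring of elements of $K$ which are integral at all the places used in $\A_K$. It is finitely generated with fraction field $K$, and we may scale the $f_k$ to have coefficients in it. The ring $\Ohat$ is a compact open subring of $\A_K$, and $\Gammabar\subseteq\Ohat^g$. So the theorem follows from Proposition~\ref{local global}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{skolem}]
In both cases Proposition~\ref{local global} applies and gives $X(\Ohat)_N\cap\Gammabar=\emptyset$. Since $\Gammabar$ is compact, the congruences at finitely many maximal ideals $\fm_1,\dots,\fm_n$ already have no common solution in $\Gammabar$. The ideal $(\fm_1\cdots\fm_n)^N$ has the required property.
\end{proof}

\end{document}
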